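# Discrete Schrödinger Bridges beyond Contiguity: A Sharp Central Limit Theorem via Switchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent samples of size $N$ can be coupled by averaging all matchings with Gibbs weights. Harchaoui, Liu and Pal proved that this coupling has Gaussian fluctuations around the Schrödinger bridge $\mu$ when the density $\xi$ of $\mu$, relative to the product of its marginals, is square integrable and has a spectral gap. We keep the gap and determine the exact integrability required. The central limit theorem holds for all test functions with bounded degenerate part if and only if $\mu(\xi>t)=o(t^{-1/2})$. The critical exponent is therefore $3/2$ rather than $2$. One more logarithm covers all bounded test functions, and this logarithm is optimal. The same results hold for the empirical Sinkhorn plan. The proofs replace contiguity by a deterministic inequality for permanents, obtained by switching along cycles of logarithmic length.

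## 1. Introduction

Let $\mu$ be a coupling of two distributions $P$ and $Q$ on $\mathbb R^d$, with density $\xi$ relative to $P\otimes Q$. Draw independent i.i.d. samples $\{X_i\}_{i\in[N]}$ from $P$ and $\{Y_j\}_{j\in[N]}$ from $Q$. Write $\hat P,\hat Q$ for their empirical measures, and put $A_{ij}:=\xi(X_i,Y_j)/N$.

When $\operatorname{per}A>0$, there are two natural ways to turn $A$ into a doubly stochastic matrix. The *matrix balance* $M$ consists of the marginals of a Gibbs measure on permutations:
$$
q(\sigma):=\frac{\prod_iA_{i\sigma_i}}{\operatorname{per}A},\qquad M_{ij}:=q(\sigma_i=j).
$$
The *Sinkhorn balance* $S$ minimizes $\sum S_{ij}\log(S_{ij}/A_{ij})$ over doubly stochastic matrices. They give two estimators of $\theta:=\mu(\eta)=\int\eta\,d\mu$:
$$
T_N(\eta):=\frac1N\sum_{i,j}M_{ij}\,\eta(X_i,Y_j),\qquad T^S_N(\eta):=\frac1N\sum_{i,j}S_{ij}\,\eta(X_i,Y_j).
$$
Both are set to zero if $\operatorname{per}A=0$. The symbol $\hat T_N$ stands for either of them.

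**Schrödinger bridges.** The bridge for a cost $c$ at temperature $\varepsilon$ has density $\xi(x,y)=e^{-(c(x,y)-a(x)-b(y))/\varepsilon}$. The potentials $a,b$ cancel from $M$ and $S$. Then $T_N$ integrates $\eta$ against the discrete Schrödinger bridge of Harchaoui, Liu and Pal [10], and $T_N^S$ integrates it against the empirical entropic optimal transport plan. In [10], $T_N$ is shown to be asymptotically normal under a spectral gap and the conditions $\xi,\eta\xi\in L^2(P\otimes Q)$ and $\eta\in L^2(\mu)$.

**Contiguity and broken samples.** The analysis in [10] rests on the convergence of a normalized permanent. This permanent is the likelihood ratio between the laws of $(\hat P,\hat Q)$ under $\mu^N$ and $(P\otimes Q)^N$. Proving a conjecture of Bai and Hsing [2], Jiao, Wu and Xu [12] showed that these laws are asymptotically singular when $\xi\notin L^2$. Square integrability is thus the limit of that method. It can fail even for the quadratic cost (Example 2).

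**Entropic optimal transport.** It was conjectured in [10] that $T_N^S$ has the same limit laws as $T_N$. The Gaussian limit was proved for smooth costs on compact sets in [8]; see also [6], and [11] for countable spaces. González-Sanz and Hundrieser [7] treated all bounded costs and bounded test functions, and left unbounded costs open. For a bounded cost, $\xi$ is bounded above and below.

**Random matchings.** The relation between $M$ and $S$ was studied in [3]. Duan, Lyu and Powell [5] prove central limit theorems for a permutation drawn from the Gibbs measure, with deterministic margins and bounded costs. Here the permutation is averaged out and the randomness comes from the sample. Our switching argument builds on an idea of Granet and Joos [9], who estimate edge probabilities of perfect matchings in regular robust expanders by counting long alternating cycles with random walks.

### 1.1. Main results

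Under $(X,Y)\sim\mu$, define $\mathcal Af:=\mathbb E_\mu[f(X)\mid Y]$ and $\mathcal A^*g:=\mathbb E_\mu[g(Y)\mid X]$. The following is assumed throughout.

**Assumption 1.**

1. The norm of $\mathcal A$ on mean-zero functions in $L^2(P)$ is at most some $s\in(0,1)$. We write $\gamma:=1-s$.
2. $\Pr(\operatorname{per}A>0)\to1$.

Part 2 holds whenever $\xi>0$. When $\xi\in L^2(P\otimes Q)$, it follows from part 1 by the limit law of the permanent in [10].

For $\eta\in L^2(\mu)$ let $\eta_{1,0}:=\mathbb E_\mu[\eta-\theta\mid X]$ and $\eta_{0,1}:=\mathbb E_\mu[\eta-\theta\mid Y]$. Following [10], set
$$
f:=(I-\mathcal A^*\mathcal A)^{-1}(\eta_{1,0}-\mathcal A^*\eta_{0,1}),\qquad g:=(I-\mathcal A\mathcal A^*)^{-1}(\eta_{0,1}-\mathcal A\eta_{1,0}),
$$
and $\tilde\eta:=\eta-\theta-f\oplus g$, where $(f\oplus g)(x,y):=f(x)+g(y)$. The function $\tilde\eta$ is *degenerate*: both of its conditional means under $\mu$ vanish. It is the orthogonal projection of $\eta$ onto the degenerate functions. The first order chaos is $\mathcal L_1:=\hat P(f)+\hat Q(g)$. We study the expansion
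$$
\hat T_N(\eta)=\theta+\mathcal L_1+o_p(N^{-1/2}),\tag{1}
$$
which implies
$$
\sqrt N\big(\hat T_N(\eta)-\theta\big)\to_d\mathcal N\big(0,\|f\|_2^2+\|g\|_2^2\big).\tag{2}
$$

**The exact condition.**

**Theorem 1.** *For either estimator, the following are equivalent.*

1. *$\mu(\xi>t)=o(t^{-1/2})$ as $t\to\infty$.*
2. *The expansion (1) holds for every $\eta\in L^2(\mu)$ such that $\tilde\eta$ is bounded.*
3. *The limit (2) holds for every such $\eta$.*

The tail condition follows from $\xi\in L^{3/2}(P\otimes Q)$, and it implies $\xi\in L^p(P\otimes Q)$ for all $p<3/2$.

**Other test functions.** The next result puts its hypotheses on $\eta$ itself.

**Theorem 2.** *The expansion (1) holds for both estimators in each of the following cases.*

- *(a) $\eta$ is bounded and $\mu(\xi>t)=o(t^{-1/2}/\log t)$.*
- *(b) For some $p\in(2,\infty)$, $|\eta|\le F\oplus G$ with $F\in L^p(P)$ and $G\in L^p(Q)$, and $\mu(\xi>t)=O(t^{-p/(2p-2)})$.*
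- *(c) $\eta\in L^2(\mu)$ and $\xi\in L^2(P\otimes Q)$.*

Case (c) removes the hypothesis $\eta\xi\in L^2$ from the first order theorem of [10]. It also proves the first order part of the conjecture in [10] under weaker hypotheses than those of that paper. We do not address the second order part.

It is natural to expect that the condition in Theorem 1 suffices for all bounded $\eta$. It does not, and case (a) is optimal.

**Theorem 3.** *There is a coupling satisfying Assumption 1, with $0<\xi\in L^{3/2}(P\otimes Q)$ and $\mu(\xi>t)=O(t^{-1/2}/\log t)$, such that for each estimator (1) fails for some bounded $\eta$.*

**The remainder.** The positive results rest on the following bound, which assumes no integrability of $\xi$. Let
$$
k_N:=\log^2N+\int(\xi\wedge N)\,d\mu=\log^2N+\int_0^N\mu(\xi>t)\,dt.
$$

**Theorem 4.** *There are a constant $C=C(s)$ and events $\Omega_N\subset\{\operatorname{per}A>0\}$, $N\geq2$, with*
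$$\Pr(\Omega_N^c)\le\Pr(\operatorname{per}A=0)+Ck_N\log^4N/N,$$
*such that, for both estimators and every bounded $h$,*
$$
\mathbb E\big[|\hat T_N(h)-\mu(h)|;\Omega_N\big]\le C\,\frac{k_N}N\|h\|_\infty+C\sqrt{\frac{k_N}N}\big(\|h_{1,0}\|_2+\|h_{0,1}\|_2\big).
$$

**Example 1.** Suppose $\inf\xi>0$. By Doeblin's contraction, Assumption 1 holds and every bounded $\eta$ has bounded $\tilde\eta$. So the central limit theorem holds for all bounded $\eta$ exactly when $\mu(\xi>t)=o(t^{-1/2})$. For uniform marginals on a circle and $\xi\propto\operatorname{dist}(x,y)^{-a}$, this means $a<2/3$. Square integrability means $a<1/2$.

**Example 2.** The measure $\mu\propto e^{-|x|-|y|-|x-y|^2/\varepsilon}dx\,dy$ is the bridge between its marginals for the quadratic cost. The marginal densities are comparable to $e^{-2|x|}$, so $\xi\in L^p(P\otimes Q)$ exactly when $p<2$. The Markov kernel from $X$ to $Y$ is reversible and has a positive continuous density. Moreover,
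$$e^{-|x|}\,\mathbb E_\mu[e^{|Y|}\mid X=x]\to e^{-\varepsilon/4}<1\qquad\text{as }|x|\to\infty.$$
The kernel is therefore geometrically ergodic, and so has a spectral gap [15]. Theorem 2(b) applies to every $\eta$ of polynomial growth, including the cost.

### 1.2. Outline of the paper

Section 2 derives the limit laws from Theorem 4. Section 3 proves that the tail condition is necessary. Section 4 proves Theorem 4 and the Sinkhorn case of Theorem 2(c). The Appendix proves Theorem 3.

The letters $C$ and $c$ now denote positive constants that may change from line to line. In Section 4 they depend only on $s$. We take $N$ large throughout. For vectors, $\|\cdot\|$ is the Euclidean norm. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and entrywise $\ell^1$ norms, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The symbol $\circ$ denotes the entrywise product, and $J:=\mathbf 1\mathbf 1^\top/N$.

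## 2. Limit Law and First Order Chaos

Both estimators have marginals $\hat P$ and $\hat Q$. Hence, on $\{\operatorname{per}A>0\}$,
$$
\hat T_N(\eta)-\theta-\mathcal L_1=\hat T_N(\tilde\eta).\tag{3}
$$

*Proof of Theorem 1, sufficiency.* Statement 1 gives $k_N=o(\sqrt N)$. Theorem 4 with $h=\tilde\eta$, together with (3), then gives statement 2. Clearly 2 implies 3. Applying 3 to $\tilde\eta$, whose limiting variance is zero, gives 2. The implication from 2 to 1 is proved in Section 3. ∎

*Proof of Theorem 2(a) and (b).* The operator $u\mapsto(\mathcal A^*\mathcal A)^nu-P(u)$ has norm at most $s^{2n}$ on $L^2$ and at most $2$ on $L^\infty$. By interpolation, its norm on $L^p$ is at most $2s^{4n/p}$. Summing the Neumann series, and arguing likewise for $g$, gives
$$\|f\|_p+\|g\|_p\le Cp\,\|\eta\|_{L^p(\mu)},\qquad 2\le p<\infty.$$
After changing $F$ and $G$, we thus have $|\tilde\eta|\le F\oplus G$ with $F,G\ge0$. They have an exponential moment in case (a), and a $p$-th moment in case (b).

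For $R>0$ let $h:=\tilde\eta1_{|\tilde\eta|\le2R}$ and $\tau_r(R):=\|F1_{F>R}\|_r+\|G1_{G>R}\|_r$. Then
$$|\tilde\eta-h|\le2\big(F1_{F>R}\oplus G1_{G>R}\big).$$
Since $\tilde\eta$ is degenerate, it follows that $\|h_{1,0}\|_2+\|h_{0,1}\|_2\le C\tau_2(R)$ and $|\mu(h)|+\mathbb E|\hat T_N(\tilde\eta-h)|\le C\tau_1(R)$. By Theorem 4,
$$
\mathbb E\big[|\hat T_N(\tilde\eta)|;\Omega_N\big]\le C\Big(\frac{k_N}NR+\sqrt{\frac{k_N}N}\,\tau_2(R)+\tau_1(R)\Big).
$$
In case (a), $k_N=o(\sqrt N/\log N)$, and we take $R$ to be a large multiple of $\log N$.

In case (b), $k_N/N=O(N^{-p/(2p-2)})$, $\tau_2(R)=o(R^{1-p/2})$ and $\tau_1(R)=o(R^{1-p})$. Taking $R=\delta N^{1/(2p-2)}$ gives the bound $(C\delta+o(1))N^{-1/2}$, and $\delta>0$ is arbitrary. ∎

*Proof of Theorem 2(c) for $T_N$.* We use two results from [10, Section 2].

- If $\xi\in L^2(P\otimes Q)$ has a spectral gap, then the laws of $(\hat P,\hat Q)$ under $(P\otimes Q)^N$ and $\mu^N$ are mutually contiguous.
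- Under $\mu^N$, $T_N(h)$ is the conditional expectation of $N^{-1}\sum_ih(X_i,Y_i)$ given $(\hat P,\hat Q)$.

The second gives $N\,\mathbb E_\mu[T_N(\tilde\eta)^2]\le\|\eta\|_{L^2(\mu)}^2$. For bounded $\eta$, case (a) and contiguity give $\sqrt N\,T_N(\tilde\eta)\to_p0$ under $\mu^N$. The second moment bound extends this to all $\eta\in L^2(\mu)$ by density. Contiguity transfers it back to $(P\otimes Q)^N$. ∎

## 3. Necessity of the Tail Condition

Each sample pair receives mass at most $1/N$. Therefore
$$
\mathbb E\,\hat T_N(\phi)\le N\int\phi\,d(P\otimes Q)\qquad\text{for }\phi\ge0.\tag{4}
$$
On average, the estimators miss at least three quarters of the $\mu$-mass of $\{\xi>4N\}$. We must show that one bounded degenerate function detects this bias. We start with a truncated form of the spectral gap.

**Lemma 5.** *Let $f,g$ be bounded and $L>0$. After replacing $(f,g)$ by $(f+a,g-a)$ for a suitable constant $a$, their projections $f_L,g_L$ onto $[-L,L]$ satisfy*
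$$
\gamma\big(\|f_L\|_2^2+\|g_L\|_2^2\big)\le\int(f_L\oplus g_L)^2d\mu .
$$
*Moreover, $f_L\oplus g_L$ lies between $0$ and $f\oplus g$ pointwise.*

*Proof.* By the intermediate value theorem, we can choose $a$ so that $f_L$ and $g_L$ have the same mean. Then $\int f_Lg_L\,d\mu\ge-s\|f_L\|_2\|g_L\|_2$, which gives the inequality. The last claim holds because the projection is odd, monotone and 1-Lipschitz. ∎

In $L^\infty(\mu)$, the degenerate functions form the annihilator of the functions $f\oplus g$ with $f,g$ bounded. The next two proofs use this through the Hahn–Banach theorem.

**Lemma 6.** *Let $\mathcal U$ be either the unit ball of $L^\infty(\mu)$ or the set of its degenerate elements. Suppose $\sqrt N\,\hat T_N(\tilde h)\to_p0$ for every $h\in\mathcal U$. Then $\sqrt N\,\hat T_N(\tilde h_N)\to_p0$ whenever $h_N\in\mathcal U$ and $\|h_N\|_1\to0$.*

*Proof.* The set $\mathcal U$ is complete in the $L^1(\mu)$ metric. For fixed $N$, the map $h\mapsto\hat T_N(\tilde h)$ is continuous in probability on $\mathcal U$, because only pairs with $\xi>0$ receive mass. Fix $\delta>0$. By Baire's theorem, there are $N_0$ and a neighborhood in $\mathcal U$ of some $h_0$ on which
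$$\mathbb E\big[1\wedge\sqrt N|\hat T_N(\tilde h)|\big]\le\delta\qquad\text{for all }N\ge N_0.$$
Let $w_N:=1-|h_N|/2$. It suffices to find $g_N\in\mathcal U$ with $|g_N|\le w_N$ and $g_N\to h_0$. Indeed, $h_N$ is then the difference of $g_N+h_N/2$ and $g_N-h_N/2$, which eventually lie in that neighborhood. For the full ball, take $g_N=w_Nh_0$.

In the degenerate case, suppose $h_0$ has distance more than $r$ from $\{h\in\mathcal U:|h|\le w_N\}$. By separation and duality there is $\phi$ with $|\phi|\le1$ such that
$$
\int\phi h_0\,d\mu-r>\sup_{h\in\mathcal U,\,|h|\le w_N}\int\phi h\,d\mu=\inf_{f,g}\int w_N|\phi-f\oplus g|\,d\mu .
$$
Choose a bounded $F=f\oplus g$ for which the last integral is below the left side. Then $\|F\|_1\le3$. Let $F_L:=f_L\oplus g_L$ as in Lemma 5. That lemma gives
$$\gamma L^2\mu(F\ne F_L)\le\int FF_L\,d\mu\le6L,\qquad|\phi-F_L|\le|\phi-F|+1_{F\ne F_L}.$$
Since $h_0$ is degenerate,
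$$
\int\phi h_0\,d\mu\le\int|\phi-F_L|\,d\mu\le\int w_N|\phi-F|\,d\mu+\frac6{\gamma L}+(L+1)\|h_N\|_1.
$$
Thus $r\le6/(\gamma L)+(L+1)\|h_N\|_1$ for every $L$. The distance therefore tends to zero. ∎

*Proof of Theorem 1, necessity.* Let $m:=\mu(\xi>4N)$. If statement 1 fails, then $m\ge cN^{-1/2}$ along a subsequence, to which we restrict. Let $\mathcal U_N$ be the set of degenerate $h$ with $|h|\le1$ and $\|h\|_2^2\le m$. Let $\mathcal Z$ be the set of random variables $Z$ with $0\le Z\le2\cdot1_{\operatorname{per}A>0}$ and $\mathbb EZ=1$.

Fix $Z\in\mathcal Z$, and define a density $\rho$ by $\mathbb E[Z\hat T_N(h)]=\int h\rho\,d\mu$. By (4), $\rho\le1/2$ on $\{\xi>4N\}$. Since $\operatorname{Var}Z\le1$,
$$
\Big|\int(\rho-1)(f\oplus g)\,d\mu\Big|=\big|\operatorname{Cov}\big(Z,\hat P(f)+\hat Q(g)\big)\big|\le\Big(\frac{\|f\|_2^2+\|g\|_2^2}N\Big)^{1/2}.\tag{5}
$$
By duality,
$$
\max_{h\in\mathcal U_N}\int h\rho\,d\mu=\inf\big\{\|e\|_1+\sqrt m\,\|e'\|_2:\ \rho-1=f\oplus g+e+e'\big\},
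$$
where $f$ and $g$ are bounded. Take such a decomposition, of value $\lambda$. Apply Lemma 5 with $L=1$, and put $\Psi^2:=\|f_1\|_2^2+\|g_1\|_2^2$. By (5),
$$
\gamma\Psi^2\le\int(f\oplus g)(f_1\oplus g_1)\,d\mu\le\Psi/\sqrt N+2\|e\|_1+2\Psi\|e'\|_2.
$$
Hence $\Psi^2\le C(1/N+\lambda+\lambda^2/m)$. On $\{\xi>4N\}$, one of $|f_1|,|g_1|,|e|,|e'|$ is at least $1/8$. Markov's inequality gives $m\le C(1/N+\lambda+\lambda^2/m)$, and so $\lambda\ge cm$.

The set $\mathcal U_N$ is convex and weak-* compact, and $\mathcal Z$ is convex. By the minimax theorem [16], there is $h_N\in\mathcal U_N$ with $\mathbb E[Z\hat T_N(h_N)]\ge cm$ for all $Z\in\mathcal Z$. The event $\{\operatorname{per}A>0,\ \hat T_N(h_N)<cm\}$ has probability less than $1/2$, since otherwise its normalized indicator would belong to $\mathcal Z$. So $\sqrt N\,\hat T_N(h_N)$ does not tend to zero in probability, although $\|h_N\|_1\to0$. By Lemma 6 and (3), statement 2 fails. ∎

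## 4. Analysis of the Remainder

The sampled matrix $A$ need not have a spectral gap, since a few points may be almost isolated. We compare $M$ and $S$ with a rescaling of $A$ that is allowed to discard such points.

**Definition 1.** A matrix $B=\operatorname{diag}(x)A\operatorname{diag}(y)$ with $x,y\in[0,\infty)^N$ is an *$(s,k)$-scaling* of $A$ if its row and column sums are at most $1$ and
$$
\|B\|_1\ge N-k,\qquad\|B\|_F^2\le k,\qquad|u^\top Bv|\le s\|u\|\|v\|\quad\text{for all }u,v\perp\mathbf 1.
$$

**Proposition 7.** *Let $A$ be any nonnegative $N\times N$ matrix with $\operatorname{per}A>0$. Let $B$ be an $(s,k)$-scaling of $A$, with $s\in(0,1)$ and $\log^2N\le k\le N/\log^4N$. For every matrix $h$ with entries in $[-1,1]$,*
$$
|\langle M-B,h\rangle|+|\langle S-B,h\rangle|\le Ck+C\sqrt k\,\big(\|(B\circ h)\mathbf 1\|+\|(B\circ h)^\top\mathbf 1\|\big).
$$

We first complete $B$ to a doubly stochastic matrix. Put $e:=\mathbf 1-B\mathbf 1$, $e':=\mathbf 1-B^\top\mathbf 1$, and
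$$
B_0:=\frac B{1+\|e\|_1/N},\qquad\bar B:=B_0+\frac{e\mathbf 1^\top+\mathbf 1e'^\top}{N+\|e\|_1}.
$$
Then $\bar B\ge B_0$ is doubly stochastic, and
$$
\|\bar B-J\|\le s,\quad\|\bar B\|_F^2\le9k,\quad\|\bar B-B_0\|_1\le2k,\quad\|\bar B-B\|_1\le3k.\tag{6}
$$
The vectors $r:=(\bar B\circ h)\mathbf 1$ and $r':=(\bar B\circ h)^\top\mathbf 1$ differ from their counterparts for $B$ by at most $\sqrt{6k}$ in norm. So we may prove the bound with either $B$ or $\bar B$.

### 4.1. Switching along long cycles

Fix a permutation $\sigma$ and let $G_{il}:=\bar B_{i\sigma_l}$. This matrix is doubly stochastic, and $\|G-J\|\le s$ *for every* $\sigma$. In particular,
$$
|\langle u,G^tv\rangle|\le s^t\|u\|\|v\|+\|u\|_1\|v\|_1/N,\qquad t\ge0.\tag{7}
$$
Let $m$ be the least integer with $s^m\le N^{-4}$. Put $n:=6m$ and $\kappa=\kappa(\sigma):=k+\operatorname{tr}G$. Since $\operatorname{tr}G\le3\sqrt{Nk}$, the assumptions on $k$ give
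$$
m^2\le Ck,\qquad m^2\kappa\le CN.\tag{8}
$$

Let $\mathsf P$, with expectation $\mathsf E$, be the law of the stationary chain $(i_t)_{t\in\mathbb Z}$ with transition matrix $G$. Let $\mathsf L$ be the measure on loops $(i_t)_{t\in\mathbb Z/n\mathbb Z}$ with weights $\prod_tG_{i_ti_{t+1}}$. Under both, *mark* each step from $i$ to $l$ independently with probability $1-(B_0)_{i\sigma_l}/\bar B_{i\sigma_l}$.

For $t\ge m$, every entry of $G^t$ is within $N^{-4}$ of $1/N$. Consequently:

> (∗) On a window of at most $5m$ consecutive steps, $\mathsf L$ has density $1+O(N^{-3})$ with respect to $\mathsf P$.

Let $\mathcal E$ be the event that the loop has distinct vertices and no marks. A union bound on its complement would cost a factor $\log N$. The next lemma avoids that loss.

**Lemma 8.** *For $\varphi=\varphi(i_0,i_1)$, let $\varphi^\pm(i):=\mathsf E[\varphi\mid i_{\pm1}=i]$ and $\operatorname{Err}(\varphi):=N\,|\mathsf L[\varphi;\mathcal E]-\mathsf E\varphi|$. Then*
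$$
\operatorname{Err}(\varphi)\le C\kappa\|\varphi\|_\infty+C\sqrt\kappa\,\big(\|\varphi^+\|+\|\varphi^-\|\big),\tag{9}
$$
$$
\operatorname{Err}(\varphi)\le C\big(\kappa N\,\mathsf E\varphi^2\big)^{1/2}.\tag{10}
$$

*Proof.* Call an interval $[a,b]$ with $1\le b-a\le m$ a *defect* if $i_a=i_b$ or if it is a single marked step. We have $\mathsf P(i_0=i_t)=\operatorname{tr}G^t/N$, and $\operatorname{tr}G^t\le1+9ks^{t-2}$ for $t\ge2$. So the probability that some defect contains a given time is at most
$$
\frac1N\Big(4k+\sum_{t=1}^m(t+1)\operatorname{tr}G^t\Big)\le\frac{C\kappa}N.
$$
Let $w^+(i)$ and $w^-(i)$ be the probabilities, given $i_0=i$, that a defect starts, respectively ends, at time $0$. Then $\|w^\pm\|^2\le\|w^\pm\|_1\le C\kappa$.

Let $\mathcal F_+$ and $\mathcal F_-$ be the events that a defect lies inside $[1,3m-1]$ and inside $[-3m+1,-1]$, respectively. We claim that
$$
1_{\mathcal E^c}=1_{\mathcal F_+}+1_{\mathcal F_-}\quad\text{outside an event of $\mathsf L$-measure at most }C\kappa/N.\tag{11}
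$$
The identity can fail in three ways.

- A defect contains $0$ or $3m$. This has measure at most $C\kappa/N$ by (∗).
- Two vertices at cyclic distance more than $m$ coincide. This has measure at most $n^2N(2/N)^2\le C\kappa/N$.
- Both $\mathcal F_+$ and $\mathcal F_-$ occur. Then two defects are separated by an arc of some length $t\le3m$ that contains $0$ or $3m$. There are at most $2t$ such arcs. By (∗), the Markov property, (7) and (8), the measure is at most
$$
\frac CN\sum_{t\le3m}t\,\langle w^-,G^tw^+\rangle\le\frac CN\Big(\kappa+\frac{m^2\kappa^2}N\Big)\le\frac{C\kappa}N.
$$

This proves (11).

Next, partition $\mathcal F_+$ according to the last time $a$ at which a defect inside $[1,3m-1]$ starts. Each part depends only on the marked chain from time $a$ on. Its conditional probability $w_a$ given $i_a$ satisfies $0\le w_a\le w^+$. Hence, by (7) and (8),
$$
N|\mathsf E[\varphi;\mathcal F_+]|\le\sum_{a=1}^{3m}|\langle\varphi^+,G^{a-1}w_a\rangle|\le C\|\varphi^+\|\Big(\sqrt\kappa+\frac{m\kappa}{\sqrt N}\Big)\le C\sqrt\kappa\,\|\varphi^+\|.
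$$
Reversing time gives the same bound for $\mathcal F_-$, with $\varphi^-$ in place of $\varphi^+$.

By (∗), replacing $\mathsf E$ by $\mathsf L$ in $\mathsf E\varphi$ and $\mathsf E[\varphi;\mathcal F_\pm]$ costs $O(N^{-3}\mathsf E|\varphi|)$. Bounding $\varphi$ by $\|\varphi\|_\infty$ on the exceptional event in (11) proves (9). For (10), use Cauchy–Schwarz on that event, together with $\|\varphi^\pm\|^2\le N\mathsf E\varphi^2$. ∎

*Proof of Proposition 7 for $M$.* Let $\sigma\sim q$. On $\mathcal E$, the pair consisting of $\sigma$ and the loop has weight $q(\sigma)\prod_tB_0(i_t,\sigma(i_{t+1}))$. Define
$$
\sigma'(i_t):=\sigma(i_{t+1}),\qquad i'_t:=i_{-t},
$$
with $\sigma'=\sigma$ off the loop. This map is an involution. It preserves the weight because $B_0$ is a diagonal rescaling of $A$. Indeed, both weights contain the $A$-entries of all old and new edges of the cycle, and the same row and column factors.

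The involution exchanges the edges $(i_0,\sigma(i_0))$ and $(i_0,\sigma(i_1))$. Thus, for any matrix $h$, the increments $\Delta_t:=h(i_t,\sigma(i_{t+1}))-h(i_t,\sigma(i_t))$ satisfy
$$
\mathbb E_q\mathsf L[\Delta_0;\mathcal E]=0,\qquad N\mathsf E\Delta_0=\langle\bar B,h\rangle-\sum_ih_{i\sigma_i}.\tag{12}
$$

*Step 1. We bound $\mathbb E_q\kappa$.* Use (12) with $\bar B$ in place of $h$. In this case $N\mathsf E\Delta_0^2\le4\|\bar B\|_F^2\le36k$. By (10), $\mathbb E_q\operatorname{tr}G\le9k+C(k\,\mathbb E_q\kappa)^{1/2}$. Therefore $\mathbb E_q\kappa\le Ck$.

*Step 2. We bound local averages along the matching.* This is a second moment computation in the manner of Stein's exchangeable pairs [17]. Return to the given $h$. Put $\phi_i:=h_{i\sigma_i}$ and $V:=\bar B^\top\phi$. The involution changes $V$ by $D:=\sum_t\Delta_t\bar B_{i_t\cdot}$, where $\bar B_{i\cdot}$ is the $i$-th row. Invariance gives $\mathbb E_q\mathsf L[\|V+D\|^2-\|V\|^2;\mathcal E]=0$. Rotating the loop, we obtain
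$$
-2n\,\mathbb E_q\mathsf L[\varphi;\mathcal E]=\mathbb E_q\mathsf L[\|D\|^2;\mathcal E],\qquad\varphi:=(\bar BV)_{i_0}\Delta_0.
$$
By (∗), and by (7) applied to the columns of $\bar B$,
$$
\mathsf L\big[\|D\|^2\big]\le\frac{Cn}N\sum_{t=0}^{3m}\langle\bar B\bar B^\top,G^t\rangle\le\frac{Cn}N\sum_{t=0}^{3m}(9ks^t+1)\le\frac{Cnk}N.
$$
On the other hand, $N\mathsf E\varphi=\langle V,\bar B^\top r\rangle-\|V\|^2$ and $N\mathsf E\varphi^2\le4\|V\|^2$. So (10) gives
$$
\mathbb E_q\|V\|^2\le Ck+\mathbb E_q\big[\|V\|(\|r\|+C\sqrt\kappa)\big].
$$
By Step 1, $\mathbb E_q\|V\|^2\le C(k+\|r\|^2)$. Exchanging rows and columns replaces $V$ by $G\phi$. Hence also $\mathbb E_q\|G\phi\|^2\le C(k+\|r'\|^2)$.

*Step 3. We conclude.* Direct computation gives $\Delta_0^+(l)=(r'-V)_{\sigma_l}$ and $\Delta_0^-=G(r-\phi)$. By (12), (9), the first two steps and Cauchy–Schwarz,
$$
|\langle\bar B-M,h\rangle|\le\mathbb E_q\operatorname{Err}(\Delta_0)\le Ck+C\sqrt k\,(\|r\|+\|r'\|).\qquad∎
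$$

### 4.2. The Sinkhorn balance

*Proof of Proposition 7 for $S$.* When $\operatorname{per}A>0$, alternately normalizing the rows and columns of $A$ converges to $S$ [4, Theorem 3.2]. So it suffices to treat a positive diagonal rescaling of $A$, still called $S$, whose row and column sums are within $1/N$ of $1$.

Let $I:=\{i:x_i>0\}$ and $I':=\{j:y_j>0\}$. Each set omits at most $k$ indices. Choose $u,v\in\mathbb R^N$ with $S_{ij}=B_{ij}e^{u_i+v_j}$ on $I\times I'$. Shift $u,v$ as in Lemma 5, applied to the coupling $\bar B/N$ with $L=1$, and let $a,b$ be their projections onto $[-1,1]$. Comparing row and column sums gives
$$\sum_{i,j}(S-B)_{ij}(a_i+b_j)\le Ck.$$
The terms outside $I\times I'$ contribute $O(k)$. Inside, Lemma 5 gives $(e^{u_i+v_j}-1)(a_i+b_j)\ge(a_i+b_j)^2/3$. With (6) we obtain $\sum\bar B_{ij}(a_i+b_j)^2\le Ck$, and hence $\|a\|^2+\|b\|^2\le Ck$.

Thus all but $Ck$ rows satisfy $i\in I$ and $|u_i|\le1$. Set $\alpha_i:=e^{u_i}-1$ on these rows and $\alpha_i:=-1$ on the others. Define $\alpha'$ likewise for the columns. Then $\|\alpha\|^2+\|\alpha'\|^2\le Ck$, and
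$$\langle S,h\rangle=(\mathbf 1+\alpha)^\top(B\circ h)(\mathbf 1+\alpha')+O(k).$$
Expanding and using $\|B\circ h\|\le1$ finishes the proof. ∎

### 4.3. Scaling the sampled kernel

View an $N\times N$ matrix $A$ as a weighted bipartite graph on $2N$ vertices. Write $\mathbf A$ for its symmetric adjacency matrix and $\deg A:=\mathbf A\mathbf 1$ for its vector of degrees. Let $\chi$ equal $1$ on rows and $-1$ on columns. Put $\xi':=\xi1_{\xi\le N}$ and $A'_{ij}:=\xi'(X_i,Y_j)/N$. Then
$$
\|\xi'\|^2_{L^2(P\otimes Q)}+N\mu(\xi>N)\le k_N.\tag{13}
$$

We first show that sampling preserves expansion up to an additive error. The proof uses offset symmetrization, as in [13].

**Lemma 9.** *There is a random variable $Z\ge0$ with $\mathbb EZ\le Ck_N$ such that every set $W$ of at most $N$ vertices satisfies*
$$1_W^\top\mathbf A'1_W\le(1-\gamma/4)|W|+Z.$$

*Proof.* Let $\zeta:=\xi'-\gamma$, and define
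$$
\Lambda_{a,b}(P',Q'):=\sup_{0\le f,g\le1}\Big[\iint f(x)\zeta(x,y)g(y)\,dP'dQ'-aP'(f)-bQ'(g)\Big].
$$
The spectral gap gives $\int fg\,d\mu\le\gamma P(f)Q(g)+s\|f\|_2\|g\|_2$. Hence $\Lambda_{s/2,s/2}(P,Q)=0$.

Fix $Q'$, and put $\Phi_g(x):=(\int\zeta(x,\cdot)g\,dQ'-a)_+$. Optimizing over $f$ shows that, for $\delta>0$,
$$
\Lambda_{a,b+\delta}(\hat P,Q')-\Lambda_{a,b}(P,Q')\le\sup_g\big[(\hat P-P)(\Phi_g)-\delta\|g\|^2_{L^2(Q')}\big].
$$
Symmetrize with independent signs $\omega_i$, and remove the positive part by contraction. The contraction principle allows an offset: if $\psi$ is 1-Lipschitz, then $\mathbb E\sup_g[\omega_1\psi(t_g)+z_g]\le\mathbb E\sup_g[\omega_1t_g+z_g]$. The expectation of the right side above is therefore at most
$$
\mathbb E\sup_g\Big[\frac2N\sum_i\omega_i\int\zeta(X_i,\cdot)g\,dQ'-\delta\|g\|^2_{L^2(Q')}\Big]\le\frac1{\delta N}\iint\zeta^2\,dP\,dQ'.
$$
Apply this with $Q'=\hat Q$, and then with the two variables exchanged. With $\delta=\gamma/8$, we find that $Z:=2N\Lambda_{s/2+\delta,\,s/2+\delta}(\hat P,\hat Q)$ satisfies $\mathbb EZ\le Ck_N$.

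Suppose $W$ consists of rows $U$ and columns $U'$. Test with their indicators, averaged over tied sample points if there are any. This gives
$$1_W^\top\mathbf A'1_W\le2\gamma|U||U'|/N+(s+\gamma/4)|W|+Z.$$
Finally, $|U||U'|/N\le|W|/4$. ∎

The next lemma is a form of Cheeger's inequality. For the rest of this subsection, fix $\beta:=\gamma/16$ and $\delta:=\beta^2/20$.

**Lemma 10.** *Let $B\ge0$ have degrees at most $1+\delta$, with $\|\deg B-\mathbf 1\|^2\le\delta^2N$. Suppose $1_W^\top\mathbf B1_W\le(1-\beta)|W|$ whenever $|W|\le N$. Then $f^\top\mathbf Bf\le(1-\delta)\|f\|^2$ for all $f\perp\mathbf 1$.*

*Proof.* Let $g\ge0$ be supported on at most $N$ vertices. Integrating over the level sets of $g^2$ gives $\sum\mathbf B_{vw}(g_v\wedge g_w)^2\le(1-\beta)\|g\|^2$. Also,
$$\sum\mathbf B_{vw}\big[(g_v\wedge g_w)^2+(g_v\vee g_w)^2\big]\le2(1+\delta)\|g\|^2.$$
By Cauchy–Schwarz,
$$g^\top\mathbf Bg\le\sqrt{(1-\beta)(1+\beta+2\delta)}\,\|g\|^2\le(1-\beta^2/4)\|g\|^2.$$
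Now let $a$ be a median of $f$, so that $Na^2\le\|f\|^2$. Apply the last bound to the positive and negative parts of $g:=f-a\mathbf 1$. This gives $g^\top(I-\mathbf B)g\ge5\delta\|g\|^2\ge5\delta\|f\|^2$. Replacing $g$ by $f$ changes the left side by at most
$$\big(2|a|\|f\|+a^2\sqrt{2N}\big)\|\deg B-\mathbf 1\|\le4\delta\|f\|^2.\qquad∎$$

Define the random variable
$$
k:=\log^2N+Z+\|A'\|_F^2+\|\deg A'-\mathbf 1\|^2+\#\{(i,j):A_{ij}>1\}.
$$
Its last three terms have expectations at most $\|\xi'\|_2^2$, $2\|\xi'\|_2^2+2N\mu(\xi>N)$ and $N\mu(\xi>N)$, respectively. By (13), $\mathbb Ek\le Ck_N$.

We now construct the scaling. As in [14], the scaling factors are controlled in the empirical $L^2$ norm. The final rounding follows [1].

**Proposition 11.** *Suppose $k\le cN$ for a small enough $c=c(s)$. Then one can set some rows and columns of $A'$ to zero to obtain a matrix $A''$, and find $x,y\in[0,2]^N$, such that $\|A''\|\le2$,*
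$$
\|A'-A''\|_1+\|\deg A''-\mathbf 1\|^2+\|x-\mathbf 1\|^2+\|y-\mathbf 1\|^2\le Ck,
$$
*and $B:=\operatorname{diag}(x)A''\operatorname{diag}(y)$ is a $(1-\delta,Ck)$-scaling of $A$.*

*Proof. Step 1. Pruning.* Call $W$ *dense* if $|W|\le N$ and $1_W^\top\mathbf A'1_W\ge(1-2\beta)|W|$. By Lemma 9, a dense set has at most $8Z/\gamma\le N/2$ vertices. So the union of two disjoint dense sets is dense. Consequently, no nonempty dense set is disjoint from a dense set of maximum size.

Let $W_1$ consist of such a maximum set, the endpoints of all entries $A_{ij}>1$, and all vertices of $A'$-degree above $1+\delta$. Then $|W_1|\le Ck$. Let $A''$ be obtained by setting the rows and columns in $W_1$ to zero. We have
$$\|A'-A''\|_1\le|W_1|+|W_1|^{1/2}\|\deg A'-\mathbf 1\|\le Ck.$$
Each remaining degree drops by at most $2$, so $\|\deg A''-\mathbf 1\|^2\le Ck$. The degrees of $A''$ are at most $1+\delta$, so $\|A''\|\le1+\delta$. Moreover,
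$$
1_W^\top\mathbf A''1_W\le(1-2\beta)|W|\qquad\text{for }|W|\le N.\tag{14}
$$

*Step 2. Linearization.* Lemma 10 with $f=\chi\circ w$ gives $w^\top(I+\mathbf A'')w\ge\delta\|w\|^2$ for $w\perp\chi$. So there are $w\perp\chi$ and $\alpha\in\mathbb R$ with
$$
(I+\mathbf A'')w=\mathbf 1-\deg A''+\alpha\chi,\qquad\|w\|\le\|\deg A''-\mathbf 1\|/\delta.\tag{15}
$$
Taking the inner product with $\chi$ gives $2N\alpha=\langle\chi\circ(\mathbf 1-\deg A''),w\rangle$. Thus $|\alpha|\le Ck/N$.

Rescale $A''$ by the vertex factors $z:=\mathbf 1+w$. Since $\mathbf A''z=\mathbf 1-w+\alpha\chi$, the new degrees are
$$
1-w_v^2+\alpha\chi_v(1+w_v).\tag{16}
$$
They are within $Ck$ of $\mathbf 1$ in $\ell^1$.

*Step 3. Rounding.* Set $z_v$ to zero on $W_2:=W_1\cup\{v:|w_v|>\delta\}$, a set of size at most $Ck$. This changes the rescaled matrix in $\ell^1$ by at most
$$\sum_{v\in W_2}|z_v|(\mathbf A''|z|)_v\le2\big(|W_2|^{1/2}+\|w\|\big)^2\le Ck.$$
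So the resulting degrees $d_v$ satisfy $\sum_v|d_v-1|\le Ck$.

Now divide each $z_v$ by $d_v\vee1$, and call the result $(x,y)$. All degrees become at most $1$, and the mass lost is at most $\sum_v(d_v-1)_+\le Ck$. Each factor changes by at most $2\min\{1,(d_v-1)_+\}$. Hence $\|x-\mathbf 1\|^2+\|y-\mathbf 1\|^2\le Ck$.

The factors vanish on $W_1$, so $B$ is also a rescaling of $A$. It satisfies $B\le(1+\delta)^2A''$, $\|B\|_1\ge N-Ck$ and $\|\deg B-\mathbf 1\|^2\le Ck$. In particular, $\|B\|_F^2\le Ck$. By (14), Lemma 10 applies to $B$. It gives $2u^\top Bv\le(1-\delta)(\|u\|^2+\|v\|^2)$ for $u,v\perp\mathbf 1$, which is the remaining condition. ∎

### 4.4. Remainder bounds

For $h\in L^2(\mu)$, let $H_{ij}:=A'_{ij}h(X_i,Y_j)$ and
$$
v_N(h):=\|h\xi'\|_{L^2(P\otimes Q)}^2+N\Big\|\int h\xi'\,dQ\Big\|_2^2+N\Big\|\int h\xi'\,dP\Big\|_2^2.
$$
Expanding the squares and using independence gives
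$$
\mathbb E\big[\|H\|_F^2+\|H\mathbf 1\|^2+\|H^\top\mathbf 1\|^2\big]+\operatorname{Var}(\mathbf 1^\top H\mathbf 1)\le4v_N(h).\tag{17}
$$
Also $\mathbb E[\mathbf 1^\top H\mathbf 1]=N\mu(h1_{\xi\le N})$.

*Proof of Theorem 4.* We may assume $\mu(h)=0$ and $|h|\le1$. Put $\tau:=\|h_{1,0}\|_2+\|h_{0,1}\|_2$. By (13),
$$v_N(h)\le C(k_N+N\tau^2),\qquad|\mathbb E[\mathbf 1^\top H\mathbf 1]|\le k_N.$$
Let $\Omega_N:=\{\operatorname{per}A>0,\ k\le cN/\log^4N\}$ with $c$ small. Markov's inequality gives the stated bound on $\Pr(\Omega_N^c)$.

On $\Omega_N$, take $B$ from Proposition 11. Identify $h$ with the matrix $(h(X_i,Y_j))$, and put $H'':=A''\circ h$. Then $\|H''\|\le2$ and $\|H''-H\|_1\le Ck$. The vectors of row and column sums of $H''$ and $H$ differ in norm by at most $\|\deg A'-\deg A''\|\le C\sqrt k$.

Let $\Gamma:=\sqrt k+\|H\mathbf 1\|+\|H^\top\mathbf 1\|$. Expanding $B\circ h=\operatorname{diag}(x)H''\operatorname{diag}(y)$ around $x=y=\mathbf 1$ gives
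$$
|\langle B,h\rangle|\le|\mathbf 1^\top H\mathbf 1|+C\sqrt k\,\Gamma,\qquad\|(B\circ h)\mathbf 1\|+\|(B\circ h)^\top\mathbf 1\|\le C\Gamma.
$$
By Proposition 7, $N|\hat T_N(h)|\le|\mathbf 1^\top H\mathbf 1|+C\sqrt k\,\Gamma$ on $\Omega_N$. By (17) and Cauchy–Schwarz, the right side has expectation at most $C(k_N+\tau\sqrt{Nk_N})$. ∎

*Proof of Theorem 2(c) for $T_N^S$.* We show that no pruning is needed when $\xi\in L^2(P\otimes Q)$. The following three facts hold.

- $A=A'$ with probability tending to one, since $N^2(P\otimes Q)(\xi>N)\to0$.
- $\|A-J\|\le s+o_p(1)$. To see this, truncate the singular value expansion of $\xi-1$. The law of large numbers handles the finite rank part, and the rest has small expected squared Frobenius norm.
- $\|\deg A-\mathbf 1\|=O_p(1)$, while $\|\deg A-\mathbf 1\|_\infty$ and the largest Euclidean norm of a row of $\mathbf A$ are $o_p(1)$. For this, split $\xi$ into a bounded part and a part with small $L^2$ norm. Use Hoeffding's inequality for the first part and second moments for the second.

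For $w\perp\chi$ we have $w^\top\mathbf Aw\ge-\|A-J\|\|w\|^2$. So the linear system in (15), with $A$ in place of $A''$, has a solution with $\|w\|=O_p(1)$ and $\alpha=O_p(1/N)$. The equation itself then gives $\|w\|_\infty=o_p(1)$. Let $A^1$ be the rescaling of $A$ by $\mathbf 1+w$. Then $\|A^1-J\|\le s+o_p(1)$, and (16) gives $\|\deg A^1-\mathbf 1\|=o_p(1)$.

For $t=(u,v)\in\mathbb R^{2N}$, consider the concave function
$$
\Phi(t):=\langle\mathbf 1-\deg A^1,t\rangle-\sum_{i,j}A^1_{ij}\big(e^{u_i+v_j}-1-u_i-v_j\big).
$$
It vanishes at $0$ and is invariant under translation by multiples of $\chi$. On the unit sphere of $\chi^\perp$ it is at most $-\gamma/4+o_p(1)$. So, with probability tending to one, it has a critical point in the unit ball. This critical point gives a positive rescaling of $A$ that is doubly stochastic, and such a rescaling must be $S$. Therefore
$$S=\operatorname{diag}(x)A\operatorname{diag}(y),\qquad\|x-\mathbf 1\|+\|y-\mathbf 1\|=O_p(1).$$

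Take $h=\tilde\eta$. By dominated convergence, $\|h\xi'\|_2^2=\int h^2\xi1_{\xi\le N}\,d\mu=o(N)$. Degeneracy then gives $v_N(h)=o(N)$ and
$$N|\mu(h1_{\xi\le N})|\le N\|h\|_{L^2(\mu)}\,\mu(\xi>N)^{1/2}=o(\sqrt N).$$
With probability tending to one, $NT_N^S(\tilde\eta)=x^\top Hy$. By (17), this is $o_p(\sqrt N)$. ∎

## Appendix: Optimality of the Logarithm

We hide one edge of a long cycle on a set that the sample rarely visits. The mass missing from that edge is then also missing from every other edge of the cycle.

*Proof of Theorem 3. Step 1. Construction.* For $n\ge1$, let
$$N_n:=2^{32^n},\qquad\ell_n:=32^n/8,\qquad m_n:=N_n^{-1/2}/\ell_n.$$
Take a tree with root $o$ and arms $(n,1),\dots,(n,\ell_n)$, each a path attached to $o$ at $(n,1)$. Write $v^-$ for the parent of $v$, and $\mathcal T_n$ for the root together with the first $n$ arms. Put $\pi(o):=1$ and $\pi(n,j):=2^{-\ell_n-j}$. These weights are distinct powers of $2$, and $\pi(n,\ell_n)=N_n^{-1/4}$.

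Assign disjoint unit intervals $I_v\subset\mathbb R$ to the vertices. Let $\lambda_{vw}$ be Lebesgue measure on $I_v\times I_w$. Let $E_n\subset I_{(n,\ell_n)}\times I_o$ be a diagonal band modulo $1$ of area $c_0m_nN_n^{-3/4}$, where $c_0\in(0,1)$. The uniform distribution $\nu_n$ on $E_n$ has uniform marginals. Let $\mu$ be proportional to
$$
\sum_v\pi(v)\lambda_{vv}+\sum_{v\ne o}\pi(v)(\lambda_{vv^-}+\lambda_{v^-v})+\sum_nm_n\Big(\nu_n+\sum_{v\in\text{arm }n}\lambda_{v^-v}\Big)+\sum_ne^{-N_n^2}\sum_{v,w\in\mathcal T_n}\lambda_{vw}.
$$
Then $\xi>0$ and $P=Q$. The common marginal density is constant on each $I_v$ and comparable to $\pi(v)$. Moreover $\mu(E_n)\asymp m_n$ and $(P\otimes Q)(E_n)\asymp c_0m_n/N_n$, uniformly in $c_0$. Fix $c_0$ so small that
$$
N_n(P\otimes Q)(E_n)\le\mu(E_n)/4\qquad\text{for all }n.\tag{18}
$$

On $E_n$ we have $\xi\asymp N_n$. Elsewhere, $\xi(x,y)\le C/\pi(v)$ for $x\in I_v$. It follows that $\mu(\xi>t)=O(t^{-1/2}/\log t)$ and
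$$\int\xi^{3/2}\,d(P\otimes Q)\le C\sum_v\pi(v)^{1/2}+C\sum_n1/\ell_n<\infty.$$

To check the spectral gap, let $f_v,g_v$ be the averages of $f,g$ on $I_v$. The first two sums defining $\mu$ show that $C\int(f(x)-g(y))^2d\mu$ dominates
$$\sum_v\pi(v)\big[\operatorname{Var}_{I_v}f+\operatorname{Var}_{I_v}g+(f_v-g_v)^2\big]+\sum_{v\ne o}\pi(v)(g_v-g_{v^-})^2.$$
Cauchy–Schwarz with weights $2^{j/2}$ along each arm gives the Hardy inequality
$$\sum_v\pi(v)(g_v-g_o)^2\le C\sum_{v\ne o}\pi(v)(g_v-g_{v^-})^2.$$
Hence $\operatorname{Var}_Pf+\operatorname{Var}_Qg\le C\int(f(x)-g(y))^2d\mu$, and Assumption 1 holds.

*Step 2. Remote pairs receive negligible mass.* Let $N=N_n$. Define $D:=j$ on $I_{(n,j)}$ and $D:=0$ off arm $n$. Put
$$F_n:=\{(x,y):|D(y)-D(x)|>1\}\setminus E_n.$$
For large $n$, $\mu(F_n)\le e^{-N^2/2}$. The arms beyond $n$ have total mass $O(N^{-4})$. With Hoeffding's inequality, it follows that with probability tending to one:

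- all sample points lie in intervals of $\mathcal T_n$;
- each such interval contains at least $cN^{3/4}$ points of each sample;
- in the subtree below each vertex, the counts of the two samples differ by at most $N^{0.6}$.

On this event, match the surplus of each subtree across the edge to its parent, and match the remaining points within their intervals. This gives a perfect matching on which $\xi\ge c$. All sample pairs have $\xi\le CN$, and those in $F_n$ have $\xi\le e^{-N^2/2}$. Comparing Gibbs weights with the weight of this matching gives
$$T_N(1_{F_n})\le N!\,(CN)^Ne^{-N^2/2}.$$
Comparing the objective minimized by $S$ with its value at this matching gives $T_N^S(1_{F_n})\le C\log N/N^2$.

*Step 3. The bias.* Let $\eta_n:=(D(y)-D(x))1_{|D(y)-D(x)|\le1}$. Then $|\eta_n|\le1$ and $\|\eta_n\|_2\to0$, so the first order chaos of $\eta_n$ is $o_p(N^{-1/2})$. Outside $F_n$ we have $\eta_n=D(y)-D(x)+\ell_n1_{E_n}$. Also $\operatorname{Var}_PD\to0$. By (3) and Step 2,
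$$
\hat T_N(\tilde\eta_n)=\ell_n\big(\hat T_N(1_{E_n})-\mu(E_n)\big)+o_p(N^{-1/2}).
$$
By (4), (18) and Markov's inequality, with probability at least $1/2$ the first term on the right is at most $-\ell_n\mu(E_n)/2\le-cN^{-1/2}$. Lemma 6, applied to the full unit ball, shows that (1) fails for some bounded $\eta$. ∎
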